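\documentclass[prl,twocolumn,floatfix,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\blambda}{\bm{\lambda}}
\newcommand{\est}{\widehat{\Delta\bm{\lambda}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\etal}{\emph{et al.}}

\begin{document}

\title{A uniformly more powerful ``no-hair'' test for binary black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In general relativity, all the multipoles radiated by a binary black hole point to the same masses and spins. The ``no-hair'' test for binaries checks this by giving the higher modes their own parameters. Working in the linear-signal approximation, we show that the estimator of this test is the sum of two independent terms. One carries the entire response to physical changes of the orbit, while the other adds only noise to it. Keeping the first leaves the response to every such change intact and reduces the errors by a factor of at least $1/\sin(\alpha_+-\alpha_-)$, where $\tan\alpha_\pm$ are the extreme ratios of the higher-mode and quadrupole parts of a perturbation. This bound is sharp. For a leading-order inspiral in Advanced LIGO, the factor exceeds 7 on the stretch where the quadrupole and octupole are both in band, and the errors stay finite as the octupole fades. In an example that includes the earlier, octupole-only stretch, the guaranteed factor is about 1.7. The second term gives a consistency test with no first-order bias from errors in the modeled orbit. Both estimators have the least possible variance. A similar bound holds for every test that deforms only the higher modes.
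\end{abstract}
\maketitle

\paragraph{Introduction:---}

An isolated, uncharged black hole in general relativity (GR) is specified by its mass and spin~\cite{Israel,Carter}, a fact that can be tested by comparing its quasi-normal modes~\cite{Dreyer}. Dhanpal \etal~\cite{Dhanpal} carried this idea over to binaries. They let the intrinsic parameters of the higher modes differ from those of the quadrupole by $\Delta\blambda$, and found percent-level constraints for the few percent of binaries that are asymmetric and inclined. The test has since been extended to detector networks and mode amplitudes~\cite{Islam}, and applied with spins to GW190412 and GW190814~\cite{Capano}. Its amplitude version~\cite{Puecher,Gupta} is now used by the LIGO-Virgo-KAGRA Collaboration~\cite{LVK}. All these tests need loud higher modes. They also need an accurate waveform: unmodeled eccentricity and strong precession can produce false violations~\cite{Gupta}.

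We address both limitations by using the fact that all modes are driven by one orbit. Hair that changes the binding energy or the energy flux shifts the phase of every harmonic in a common way. This locking is built into parametrized tests of the inspiral~\cite{Mezzasoma,Mehta} and has been used to detect higher modes~\cite{Roy}. The consistency tests above do not exploit it. We show that each of them can be replaced by a test that is at least as powerful against \emph{every} deviation in a given physical class, and we find a sharp lower bound on the gain.

We use the linear-signal geometry of Refs.~\cite{Cutler,Vallisneri}, recently applied to parametrized tests in Ref.~\cite{Seymour}. The projection below is an instance of the Rao--Blackwell principle~\cite{Blackwell}, and the bounds use the arguments behind the Bhatia--Davis~\cite{Bhatia} and Wielandt~\cite{Bauer} inequalities. To our knowledge, the resulting decomposition of the multipole test and the bounds on its efficiency are new. All results are analytical, and the numbers quoted are evaluations of the formulas given.

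\paragraph{Separating the orbit from the consistency of the multipoles:---}

Let $\delta d=n+\delta h$ be the data minus a reference GR waveform $h$. The noise $n$ is stationary and Gaussian. We write $(a|b)$ for the usual noise-weighted inner product, so that $\langle(a|n)(n|b)\rangle=(a|b)$, and we linearize the waveform in its parameters. Let $\cG$ be the span of the derivatives of $h$ with respect to all GR parameters, intrinsic and extrinsic.

Write $h=h_2+h_H$ for the quadrupole and the higher modes. The model of Ref.~\cite{Dhanpal} is $h_2(\blambda)+h_H(\blambda+\Delta\blambda)$. It adds to $\cG$ the $k$ directions $e_a:=\partial h_H/\partial\lambda_a$. Let $e_a^\perp$ be their components orthogonal to $\cG$, assumed linearly independent. With flat priors, the marginalized posterior of $\Delta\blambda$ is Gaussian, with mean and covariance
\begin{equation}
\est=C\,(\bm e^\perp|\delta d),\qquad C=\Gamma^{-1},
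\label{eq:standard}
\end{equation}
where $\Gamma_{ab}:=(e_a^\perp|e_b^\perp)$. We call $\est$ the standard estimator.

Now let $\cL\supseteq\cG$ be a closed linear space of \emph{physical} perturbations. Our main example is the space of all slowly varying changes of the orbital phase and speed. One may instead take the span of $\cG$ and any list of hair effects, or allow an arbitrary change of the merger. Let $P$ be the orthogonal projector onto $\cL$, and split the filters as
\begin{equation}
e_a^\perp=o_a+c_a,\qquad o_a:=Pe_a^\perp,\qquad c_a:=(1-P)e_a.
\end{equation}
Here we used $\cG\subseteq\cL$. The two families are orthogonal to each other and to $\cG$. Their Gram matrices therefore satisfy $\Gamma=\Gamma_o+\Gamma_c$.

Let $F\in[0,1]$ be the largest eigenvalue of $C\Gamma_o$. It is the least number for which
\begin{equation}
\Gamma_o\le F\,\Gamma,\quad\text{or equivalently}\quad \Gamma_c\ge(1-F)\,\Gamma,
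\label{eq:F}
\end{equation}
as quadratic forms. Geometrically, $\sqrt F$ is the largest overlap between a test direction and a physical perturbation, once both are projected orthogonally to $\cG$. We define the \emph{orbit} estimator and, for $F<1$, the \emph{closure} estimator by
\begin{equation}
\est_o:=C\,(\bm o|\delta d),\qquad \est_c:=\Gamma_c^{-1}(\bm c|\delta d).
\end{equation}
They are independent Gaussian vectors, and
\begin{equation}
\est=\est_o+C\,\Gamma_c\,\est_c .
\label{eq:split}
\end{equation}
They have the following properties.

\begin{enumerate}
\item \emph{The orbit estimator has the response of the standard one, with less noise.} If $\delta h\in\cL$, then $(\bm c|\delta h)=0$. Hence $\est_o$ and $\est$ have the same mean $\bm\mu$, which is the apparent inconsistency produced by the hair. By Eq.~\eqref{eq:F}, the covariance of $\est_o$ obeys
\begin{equation}
C_o=C\,\Gamma_o\,C\le F\,C .
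\label{eq:Co}
\end{equation}
The noncentrality of its $\chi^2$ statistic is $\sup_x(x\cdot\bm\mu)^2/x^{T}C_ox$. This is at least $1/F$ times that of the standard test, and there are at most $k$ degrees of freedom. If $F<1$, the new test is thus more powerful, at any false-alarm probability, against every physical perturbation to which the standard test responds.

\item \emph{The closure estimator is unbiased whatever the physical perturbation.} If $\delta h=l+\Delta\blambda\cdot\bm e$ with any $l\in\cL$, then $(\bm c|\delta h)=\Gamma_c\Delta\blambda$. Hence $\est_c$ has mean $\Delta\blambda$, and its covariance obeys
\begin{equation}
C_c=\Gamma_c^{-1}\le C/(1-F).
\label{eq:Cc}
\end{equation}

\item \emph{Neither can be improved.} Let $T$ be any estimator of finite variance, possibly nonlinear, with the same mean as $\est$ throughout $\cL$. Differentiating the Gaussian likelihood at $\delta h=0$ gives $\langle(T-\est_o)(n|l)\rangle=0$ for all $l\in\cL$. Taking $l=o_a$ shows that $T-\est_o$ is uncorrelated with $\est_o$, so $\mathrm{Cov}\,T\ge C_o$. If instead $T$ is unbiased in the sense of item 2, the same argument along $c_a=e_a-Pe_a$ gives $\mathrm{Cov}\,T\ge C_c$.
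\end{enumerate}

Equation~\eqref{eq:split} shows that reporting both estimators discards no information, even for a deviation outside $\cL$. A small $F$ benefits both of them.

\paragraph{A sharp bound on the gain:---}

Let $\cH_2$ and $\cH_H$ be the spaces containing the quadrupole and higher-mode parts of the perturbations. For slowly modulated harmonics they are orthogonal in the stationary-phase approximation. We assume orthogonality for now and relax it below. Any GR direction lying wholly in $\cH_2$ or wholly in $\cH_H$ is projected out of all vectors at the outset, which changes none of the estimators.

For nonzero $l=l_2+l_H\in\cL$, define an angle in $[0,\pi/2]$ by
\begin{equation}
\tan\alpha(l):=\|l_H\|/\|l_2\|,
\end{equation}
and let $\alpha_-$ and $\alpha_+$ be its infimum and supremum over $\cL$. Our main result is
\begin{equation}
\boxed{\ \sqrt F\le\sin(\alpha_+-\alpha_-)\ }
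\label{eq:main}
\end{equation}
for any number of GR parameters, any subset of which may be given a deviation.

To prove it, let $\Pi$ project onto $\cH_H$, and consider the self-adjoint operator $R:=P\Pi P$ on $\cL$. Since $(l|Rl)=\|l_H\|^2$, its spectrum lies in $[r_-,r_+]$, where $r_\pm:=\sin^2\alpha_\pm$. Fix a nonzero $x\in\mathbb R^k$ and set $g:=x_a\,\partial h/\partial\lambda_a\in\cG$, scaled to unit norm. The corresponding test direction is $e:=x_ae_a=\Pi g$. Thus $Pe=Rg$ and $\|e\|^2=(g|Rg)=:\bar r$.

The quantity $x^T\Gamma x$ is the squared distance from $e$ to $\cG$. Since $\bar rg\in\cG$,
\begin{equation}
x^T\Gamma x\le\|e-\bar rg\|^2=\bar r(1-\bar r),
\label{eq:upper}
\end{equation}
and in particular $0<\bar r<1$. Likewise, $x^T\Gamma_cx$ is the squared distance from $e$ to $\cL$, which equals $\bar r-\|Rg\|^2$. The operator $(R-r_-)(r_+-R)$ is nonnegative, so $\|Rg\|^2\le(r_++r_-)\bar r-r_+r_-$. Therefore
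\begin{equation}
x^T\Gamma_cx\ge r_+r_-(1-\bar r)+(1-r_+)(1-r_-)\,\bar r .
\end{equation}
Dividing by $\bar r(1-\bar r)$ and applying the Cauchy--Schwarz inequality,
\begin{align}
\frac{x^T\Gamma_cx}{\bar r(1-\bar r)}
&\ge\frac{r_+r_-}{\bar r}+\frac{(1-r_+)(1-r_-)}{1-\bar r}\nonumber\\
&\ge(\sin\alpha_+\sin\alpha_-+\cos\alpha_+\cos\alpha_-)^2\nonumber\\
&=\cos^2(\alpha_+-\alpha_-).
\label{eq:lower}
\end{align}
Equations~\eqref{eq:upper} and \eqref{eq:lower} give $\Gamma_c\ge\cos^2(\alpha_+-\alpha_-)\,\Gamma$, which is Eq.~\eqref{eq:main}.

The bound is attained for any $0<\alpha_-<\alpha_+<\pi/2$. Let $\cL$ be spanned by two eigenvectors of $R$ with eigenvalues $r_\pm$. Let $\cG$ be spanned by a combination $g$ of them with $\bar r/(1-\bar r)=\tan\alpha_+\tan\alpha_-$. Every inequality above is then an equality.

If $\alpha_+=\alpha_-$, Eq.~\eqref{eq:main} says that the standard test is blind to all physical perturbations, however loud the higher modes are. The two sets of modes are then biased by the same amount. More generally, let $\Lambda:=\tan\alpha_+/\tan\alpha_-$. Then
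\begin{equation}
\sin(\alpha_+-\alpha_-)=\frac{\Lambda-1}{\Lambda+1}\sin(\alpha_++\alpha_-)\le\frac{\Lambda-1}{\Lambda+1}.
\label{eq:Lambda}
\end{equation}
The last expression does not depend on the overall strength of the higher modes.

The later tests give each higher mode its own parameters~\cite{Capano} or rescale its amplitude~\cite{Islam,Puecher,Gupta}. Their directions $e$ are general vectors of $\cH_H$, and items 1--3 hold for them unchanged. For a unit vector $l\in\cL$ we have $(e|l)=(e|l_H)\le\|e\|\sin\alpha_+$, so $\|Pe\|\le\|e\|\sin\alpha_+$. With $(\Gamma_H)_{ab}:=(e_a|e_b)$, this gives
\begin{equation}
\Gamma_c\ge\cos^2\!\alpha_+\,\Gamma_H\ge\cos^2\!\alpha_+\,\Gamma .
\label{eq:general}
\end{equation}
Hence $\sqrt F\le\sin\alpha_+$ for \emph{every} test that deforms only the higher modes. This bound is empty if $\cL$ admits non-GR perturbations of the higher modes alone, since then $\alpha_+=\pi/2$.

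Finally, suppose that vectors of $\cH_2$ and $\cH_H$ have normalized overlaps of at most $\eta<1$. The true squared norm is then within factors $1\pm\eta$ of $\|l_2\|^2+\|l_H\|^2$, and the same is true of squared distances to $\cG$. For either norm, the geometric meaning of $F$ gives
\begin{equation}
\frac{1+\sqrt F}{1-\sqrt F}=\sup_{e,\,l}\frac{\mathrm{dist}(e+l,\cG)^2}{\mathrm{dist}(e-l,\cG)^2},
\end{equation}
where $e$ runs over test directions and $l$ over $\cL$. Changing the norm multiplies the right side by at most $(1+\eta)/(1-\eta)$. A bound $\sqrt F\le s$ derived under orthogonality therefore becomes
\begin{equation}
\sqrt F\le\frac{s+\eta}{1+s\eta}.
\label{eq:overlap}
\end{equation}

\paragraph{Performance on inspiral waveforms:---}

Consider a non-precessing, quasi-circular inspiral seen by one detector. We keep the harmonics $m=2,3$ at leading order in amplitude~\cite{Blanchet}:
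\begin{equation}
h_m=\mathrm{Re}\big[K_m(ve^{-i\varphi})^m\big],\qquad
\Big|\frac{K_3}{K_2}\Big|=\frac98\,\frac{1-q}{1+q}\sin\iota .
\label{eq:harm}
\end{equation}
Here $v$ is the orbital speed, $q\le1$ the mass ratio and $\iota$ the inclination. The orbital phase $\varphi(t)$ may include aligned spins and any post-Newtonian order.

A perturbation of the source multiplies the complex harmonic by $1+\kappa_m+m\vartheta(t)$, where $\kappa_m:=\delta\ln K_m$ and $\vartheta:=\delta\ln v-i\,\delta\varphi$. We let $\cL$ consist of all such perturbations, with $\vartheta$ an arbitrary slowly varying complex function. This space contains $\cG$. It also contains the secular effect on the orbit of tides, spin-induced moments, dipole radiation, a modified Kepler law or an environment.

In the stationary-phase approximation,
\begin{equation}
\|\delta h_m\|^2=\int W_m\Big|\vartheta+\frac{\kappa_m}{m}\Big|^2dt,\quad
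W_m:=\frac{m^2|K_m|^2v^{2m}}{S_n(mf/2)},
\end{equation}
where $f(t)$ is the quadrupole frequency and $S_n$ is the noise spectrum. The signal-to-noise ratio $\rho_m$ of a harmonic satisfies $m^2\rho_m^2=\int W_m\,dt$.

For a generic orientation, $\kappa_2$ and $\kappa_3$ can be varied independently through the distance, inclination, polarization and reference phase. Projecting out these GR directions amounts to minimizing each integral over $\kappa_m$. Pointwise bounds on $W_3/W_2$ survive this minimization. Hence $\alpha_\pm$ lie within the range of the function $\alpha(t)$ defined by
\begin{equation}
\tan\alpha(t):=\sqrt{\frac{W_3}{W_2}}
=\frac{27}{16}\,\frac{1-q}{1+q}\,v\sin\iota\,\sqrt{\frac{S_n(f)}{S_n(3f/2)}},
\label{eq:alpha}
\end{equation}
with $v=(\pi Mf)^{1/3}$ and $M$ the redshifted total mass.

For the Advanced LIGO configuration of Ref.~\cite{Dhanpal} we use the fit~\cite{Ajith}
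\begin{align}
S_n\propto{}&0.0152\,z^{-4}+0.2935\,z^{9/4}+2.7951\,z^{3/2}\nonumber\\
&-6.5080\,z^{3/4}+17.7622,
\label{eq:psd}
\end{align}
where $z:=f/(245.4\,\mathrm{Hz})$. The frequency dependence of Eq.~\eqref{eq:alpha} is contained in $u(f):=(f/\mathrm{Hz})^{1/3}[S_n(f)/S_n(3f/2)]^{1/2}$, listed in Table~\ref{tab:u}. The growth of the octupole with $v$ nearly compensates for the loss of its noise advantage, so $u$ is almost constant.

\begin{table}[t]
\caption{The function $u(f)$ for the spectrum \eqref{eq:psd}. Between 10 and 110 Hz, its maximum is near 21 Hz and its minimum is near 58 Hz.}
\label{tab:u}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$f$ (Hz)&10&15&21&30&40&58&80&110\\
$u$&4.82&5.39&5.62&5.25&4.69&4.36&4.53&4.92
\end{tabular}
\end{ruledtabular}
\end{table}

Let $I$ be the stretch from $f=10$ Hz to $v=1/\sqrt6$, during which both harmonics are in band. For $M\ge40M_\odot$ it ends below 110 Hz, so $\Lambda<1.3$. When the tests are applied to $I$, Eqs.~\eqref{eq:main} and \eqref{eq:Lambda} give
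\begin{equation}
F^{-1/2}>7.6,\qquad (1-F)^{-1/2}<1.01 .
\label{eq:numbers}
\end{equation}
These bounds are independent of the mass ratio and inclination. The orbit estimator thus reaches a given significance with hair more than seven times smaller than the standard test requires. The closure estimator costs less than 1\% in precision. For the fiducial binary of Ref.~\cite{Dhanpal} ($M=80M_\odot$, $q=1/9$, $\iota=60^\circ$), $\alpha(t)$ ranges from $28.7^\circ$ to $35.2^\circ$, and the guaranteed gain is about 9.

The octupole enters the band before the quadrupole does. In that early stretch it is the only record of the orbit, so including it lowers the gain. Consider one deviation parameter. Let $N_2$ and $N_H$ be the squared norms of the two parts of $g$, and let $N_I=(1-w)N_H$ be the value of $N_H$ computed on $I$ alone. Equation~\eqref{eq:upper} reads $\Gamma\le N_2N_H/(N_2+N_H)$. Discarding data cannot increase the distance to $\cL$, so Eq.~\eqref{eq:lower} applied to $I$ gives
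\begin{equation}
\Gamma_c\ge\cos^2(\alpha_+-\alpha_-)\,\frac{N_2N_I}{N_2+N_I},
\end{equation}
with $\alpha_\pm$ referring to $I$. The ratio of the two bounds is $\cos^2(\alpha_+-\alpha_-)[1-wN_2/(N_2+N_I)]$. Since $N_I\ge N_2\tan^2\alpha_-$,
\begin{equation}
F\le\sin^2(\alpha_+-\alpha_-)+w\cos^2\!\alpha_- .
\label{eq:early}
\end{equation}

To estimate $w$ for the chirp-mass deviation, we use the Newtonian dephasing $\vartheta\propto f^{-5/3}$ and $S_n\propto1+(43\,\mathrm{Hz}/f)^4$. The latter matches Eq.~\eqref{eq:psd} to 5\% between 10 and 83 Hz. With $y:=(3f/2)/(43\,\mathrm{Hz})$,
\begin{equation}
N_H\propto J_2-\frac{J_1^2}{J_0},\qquad J_j:=\int\frac{y^{(7-5j)/3}}{1+y^4}\,dy .
\end{equation}
For the fiducial binary the octupole spans 15--82.5 Hz on $I$, giving $(J_0,J_1,J_2)\simeq(0.600,0.619,1.039)$. Starting it at 10 Hz gives $(0.607,0.669,1.442)$. Thus $w\simeq0.43$ and $F\lesssim0.35$. The guaranteed gain is then about 1.7, and the closure estimator costs at most about 25\%. Equation~\eqref{eq:early} allows the hair to act arbitrarily in the early stretch. A smaller $\cL$ can only lower $F$.

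Both estimators have simple forms in this model. Let $\gamma_a(t):=\partial\ln(ve^{-i\varphi})/\partial\lambda_a$ and $W:=W_2W_3/(W_2+W_3)$. Let $\tilde\gamma_a$ be $\gamma_a$ minus its $W$-weighted mean. Minimizing the distance from $e_a$ to $\cL$, first over $\vartheta$ at each time and then over the constants, gives $\vartheta=\tilde\gamma_a\sin^2\alpha(t)$ up to a constant. The orbit test can therefore be run in an ordinary Bayesian code by multiplying \emph{each} complex harmonic by
\begin{equation}
\exp\big[m\sin^2\!\alpha(t)\;\tilde{\bm\gamma}(t)\cdot\bm\epsilon\big],
\end{equation}
sampling $\bm\epsilon$, and reporting $C\Gamma_o\bm\epsilon$. The residual of the same minimization gives
\begin{align}
(\Gamma_c)_{ab}&=\mathrm{Re}\int W\tilde\gamma_a^*\tilde\gamma_b\,dt,\nonumber\\
\est_c&=\Gamma_c^{-1}\,\mathrm{Re}\int W\tilde{\bm\gamma}^*(Z_3-Z_2)\,dt .
\label{eq:filter}
\end{align}
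Here $Z_m$ is $\delta d$ demodulated along harmonic $m$ and normalized to have mean $\vartheta+\kappa_m/m$. The unknown orbit cancels in $Z_3-Z_2$, as station errors do in the closure phases of radio interferometry~\cite{Jennison}.

The cancellation can be controlled beyond linear order. Suppose the true orbital phase differs from the reference by $\theta(t)$, with $|\theta|\le\theta_0$. Then $Z_m$ has mean $(e^{-im\theta}-1)/m$. Let $b$ be the mean of $Z_3-Z_2$. Integrating $|e^{-3i\theta}-e^{-2i\theta}|\le|\theta|$ and $|\cos3\theta-\cos2\theta|\le5\theta^2/2$ gives
\begin{equation}
|b|\le\theta_0^2/2,\qquad|\mathrm{Im}\,b|\le5\theta_0^3/6 .
\end{equation}
Equation~\eqref{eq:filter} is a least-squares fit with weight $W\le W_3$. Its bias, in standard deviations, is thus at most $(\int W|b|^2dt)^{1/2}\le\frac32\rho_3\theta_0^2$. If only the imaginary parts are fitted, the bound becomes $\frac52\rho_3\theta_0^3$. For $\rho_3=10$ and $\theta_0=0.1$ these are $0.15$ and $0.025$. The bias of the standard estimator is generically linear in $\theta$.

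A closure combination also exists for precessing binaries, if both polarizations are measured. Approximate the co-precessing modes by non-precessing ones~\cite{Schmidt}, so that
\begin{equation}
h_+-ih_\times=e^{-2i\psi}\sum_{\ell,m}Y^{-2}_{\ell m}(\iota,0)\,H_{\ell m}\,e^{-im\varphi},
\end{equation}
where the Euler angles $\psi,\iota,\varphi$ depend on time. The harmonics $Y^{-2}_{\ell m}(\iota,0)$ are real. So are the amplitudes $i^{-m}H_{\ell m}$, up to terms of relative order $v^3$~\cite{Blanchet}. The phase $\beta_m$ of the term with signed index $m$ is then an affine function of $m$, modulo $\pi$. Hence
\begin{equation}
4\beta_3-5\beta_2+\beta_{-2}=O(v^3)\pmod\pi
\end{equation}
for any motion of the orbital plane, away from zeros of the three amplitudes.

\paragraph{Astrophysical prospects:---}

The standard covariance obeys $C\ge\Gamma_H^{-1}$, so it diverges as the higher modes fade. This is why the test has been confined to rare asymmetric or inclined binaries. The orbit estimator has no such divergence. Let $\Gamma_2$ be the Gram matrix of the vectors $\partial h_2/\partial\lambda_a$. By the definition of $\alpha_-$, we have $\Gamma_H\ge\tan^2\!\alpha_-\,\Gamma_2$. Combining this with Eqs.~\eqref{eq:Co}, \eqref{eq:main} and \eqref{eq:general}, and using $\Gamma\ge\Gamma_c$,
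\begin{equation}
C_o\le\frac{\sin^2(\alpha_+-\alpha_-)}{\cos^2\!\alpha_+\tan^2\!\alpha_-}\,\Gamma_2^{-1}\le(\Lambda-1)^2\,\Gamma_2^{-1}.
\end{equation}
On the stretch $I$, the errors of $\est_o$ are therefore below 0.3 times the errors with which the quadrupole alone measures $\blambda$, however weak the octupole is.

The response $\bm\mu$ also has a finite limit as the higher modes are scaled down. In that limit the GR parameters are fitted to the quadrupole, and $\bm\mu$ is the least-squares fit to the remaining higher-mode residual, in which the overall amplitude cancels. The orbit estimator then reads off from the quadrupole the inconsistency that the higher modes would have shown. For $M=80M_\odot$, $q=0.8$ and $\iota=30^\circ$, Eq.~\eqref{eq:alpha} gives $0.044\lesssim\tan\alpha\lesssim0.057$, and the guaranteed gain on $I$ is about 80. The test can thus be applied to ordinary events with a well-measured inspiral.

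The two estimators also help to interpret an anomaly. A physical perturbation that displaces the standard estimator by $2\sigma$ displaces the orbit estimator by at least $2F^{-1/2}\sigma$, and leaves the closure estimator centered on zero. A significant closure estimate points instead to something outside $\cL$, such as dispersion, an unmodeled harmonic or a noise artifact.

\paragraph{Conclusions and future work:---}

We have split the multipole consistency test into two independent tests, each with the least variance possible for its purpose. One has the same response as the test of Ref.~\cite{Dhanpal} to every physical perturbation, with errors smaller by at least the sharp factor $1/\sin(\alpha_+-\alpha_-)$. The other measures $\Delta\blambda$ with no first-order bias from such perturbations. The same construction applies to the mode-by-mode and amplitude tests now in use, with a gain of at least $1/\sin\alpha_+$.

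The general results assume Gaussian noise and the linear-signal approximation. The numerical factors further assume two leading-order inspiral harmonics with negligible overlap. Amplitude corrections will change them, and for short signals the overlap term in Eq.~\eqref{eq:overlap} will limit the largest gains. We have not quantified the gain for the merger and ringdown, nor analyzed simulated or real data. The comparison is with multipole consistency tests, and we do not claim that the orbit test outperforms a template tuned to one known type of hair. Like the standard test, it cannot by itself tell hair from an error in the modeled orbit.

For any waveform family and any basis of $\cL$, the filters and the exact value of $F$ follow from inner products of waveform derivatives. Computing them with complete precessing waveforms, and applying the two estimators to the observed events, are the natural next steps.

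\end{document}
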